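# Proof-theoretic dilators and impredicative collapsing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the ordinal analysis of iterated hyperjumps is a fixed operation on proof-theoretic dilators. For every $\Pi^1_2$-sound extension $T$ of $\mathsf{ACA}_0$, the proof-theoretic ordinal of $T$ together with an iterated hyperjump is the Buchholz collapse of $|T|_{\Pi^1_2}$. The same holds at each hyperjump level of Pohlers' ordinal spectrum. We prove a functorial form of boundedness and use it to determine the proof-theoretic dilators of $\Pi^1_1\text{-}\mathsf{CA}_0$ and of bar induction up to bi-embeddability. Finally, we answer a question of Jeon: the values of $|T|_{\Pi^1_2}$ at ordinals do not determine the $\Pi^1_2$-consequences of $T$ modulo true $\Sigma^1_2$-sentences.

## 1. Introduction

Since Gentzen's analysis of Peano arithmetic, a theory $T$ has been measured by its proof-theoretic ordinal $|T|_{\Pi^1_1}$, the supremum of the recursive well-orders that $T$ proves to be well-founded. For impredicative theories the answers follow a pattern. The ordinal of $\mathsf{ACA}_0$ is $\varepsilon_0$, and the existence of the hyperjump of $\emptyset$ raises it to $\psi(\varepsilon_{\Omega+1})$. The same axiom raises the ordinal $\Gamma_0$ of $\mathsf{ATR}_0$ to $\psi(\Gamma_{\Omega+1})$ (cf. [3]). The old ordinal is rebuilt above a non-recursive ordinal $\Omega$ and then collapsed. Each such result has had its own cut elimination, and one would like to know whether a single theorem lies behind them.

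Girard's $\Pi^1_2$-logic [11, 12] suggests how to state that theorem, since a dilator is a notation system that can be rebuilt above any ordinal. Aguilera and Pakhomov [1] associated a dilator $|T|_{\Pi^1_2}$ with each $\Pi^1_2$-sound theory. Pohlers [18] instead assigned to a theory a spectrum of ordinals, one for each Spector class. The ordinal for the class $\Pi^1_1[R]$ is the supremum $|T|_{\Pi^1_1[R]}$ of the provable $R$-recursive well-orders. Jeon connected the two approaches through *genedendrons*, which are functorial trees whose infinite branches all code the same real.

**Theorem 1.1** (Jeon [14]). *Suppose that $T\supseteq\mathsf{ACA}_0$ is $\Pi^1_2$-sound, and that $R$ is generated by a recursive genedendron which $T$ proves to be a locally well-founded genedendron. If this tree has an infinite branch at the $R$-recursive well-order $\alpha$, then*
$$|T+\text{“$R$ exists”}+\mathsf{WO}(\alpha)|_{\Pi^1_1[R]}=|T|_{\Pi^1_2}(\alpha).$$

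Here $\alpha$ must be long enough to witness the existence of $R$. The theorem therefore computes the top point of the spectrum, where nothing is collapsed. It does not reach the lower points, and in particular not the ordinary proof-theoretic ordinal.

We compute these points for every theory. For a well-order $\nu$, let $\mathsf{HJ}^\nu(R)$ be the $\nu$-th hyperjump of $R$. In Section 4 we define a recursive operation $\Psi_\nu$ on dilators. The order $\Psi_\nu(D)(\alpha)$ is Buchholz's notation system for $\psi_0(D(\Omega_\nu))$, with the elements of $\alpha$ as constants.

**Theorem** (Theorem 6.2). *Let $T\supseteq\mathsf{ACA}_0$ be $\Pi^1_2$-sound, let $R$ be any real, and let $\alpha,\nu$ be $R$-recursive well-orders such that $T+\mathsf{WO}(\alpha)\vdash\mathsf{WO}(\nu)$. Then*
$$|T+\mathsf{WO}(\alpha)+\text{“$\mathsf{HJ}^\nu(R)$ exists”}|_{\Pi^1_1[R]}=\Psi_\nu(|T|_{\Pi^1_2})(\alpha).$$

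The case $\nu=0$ yields Theorem 1.1. For $T=\mathsf{ACA}_0$ and $R=\emptyset$ we obtain a form of the classical analysis of iterated inductive definitions [6]. The new point is that nothing about $T$ is needed except its dilator. Corollary 6.3 derives the other points of the spectrum.

The collapse also computes dilators. Jeon [15] recently gave a functorial analysis of $\mathsf{KP}$, and observed that it stops short of a proof-theoretic dilator because a functorial boundedness theorem is missing. Section 3 supplies the form of boundedness that we need. Put $\exp_0(Y)=Y+1$ and $\exp_{n+1}(Y)=\omega^{\exp_n(Y)}$, and let $\mathsf{BI}$ denote bar induction.

**Theorem** (Theorem 6.5 and Corollary 6.6). *Up to bi-embeddability,*
$$|\Pi^1_1\text{-}\mathsf{CA}_0|_{\Pi^1_2}\equiv\sum_{n\ge1}\Psi_n(\exp_n),\qquad |\mathsf{BI}|_{\Pi^1_2}\equiv\sum_{n}\Psi_1(\exp_n).$$
*An analogous formula gives the dilator of $T+\Pi^1_1\text{-}\mathsf{CA}_0$ for every extension $T$ of $\mathsf{ACA}_0$ by true $\Pi^1_2$-sentences.*

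To our knowledge, no proof-theoretic dilator of an impredicative theory has previously been determined up to bi-embeddability. Pakhomov and Walsh [17] computed dilators of reflection principles as functions on ordinals. Jeon [14, §8] asked whether the values at ordinals already determine $\Pi^1_2$-consequences modulo true $\Sigma^1_2$-sentences. They do not.

**Theorem** (Theorem 7.1). *For every $\Pi^1_2$-sound r.e. theory $T\supseteq\mathsf{ATR}_0$ there is a true $\Pi^1_2$-sentence $\pi$, unprovable from $T$ and the true $\Sigma^1_2$-sentences, such that $|T+\pi|_{\Pi^1_2}(\alpha)=|T|_{\Pi^1_2}(\alpha)$ for every ordinal $\alpha$.*

The closest earlier work on collapsing is by Freund [7] and by Freund and Rathjen [10]. They showed that (iterated) $\Pi^1_1$-comprehension is equivalent to the well-foundedness of the collapses of all dilators. These equivalences do not assign an ordinal to an individual theory. Freund, Kowalik and Manca [9] recently obtained a well-ordering principle for $\omega$-models of $\mathsf{ATR}_0$ with one hyperjump. Our notation system and its well-ordering proof are adapted from [4, 10].

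### 1.1. How is a search tree collapsed?

We have no cut elimination for an arbitrary $T$, so we work directly with a tree of attempts to build the hyperjump. Such an attempt must either reject a number and give a reason, or accept it and give a rank.

Suppose that we are asked about $p$. We first reject $p$, which leads to a node $t$. We then go back and accept $p$ with the rank $\psi(t)$. Later we may be asked to give a smaller rank to a predecessor $q$ of $p$. We resume the attempt at $t$ and offer $q$ as the reason for rejecting $p$. This leads to a node $t'$ below $t$, and $\psi(t')$ is the required rank. Rejection lies to the left of acceptance, so Buchholz's normal form condition holds automatically.

The idea of using a suspended derivation as an ordinal comes from Buchholz's $\Omega$-rule and his notations for infinite derivations [5, 6]. The Kleene–Brouwer order replaces all the ordinal arithmetic.

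## 2. Preliminaries

We follow [19] for subsystems of second-order arithmetic. All theories extend $\mathsf{ACA}_0$, and a statement labelled ($\mathsf{ACA}_0$) is provable there. We write $A\times B$ for the lexicographic product in which $A$ has priority, and $\omega^A$ for the order of formal Cantor normal forms over $A$.

### 2.1. Dilators

A *semidilator* is a functor $D$ on linear orders with a natural assignment of finite supports $\operatorname{supp}(\sigma)\subseteq Y$, such that each $\sigma\in D(Y)$ comes from $D(\operatorname{supp}(\sigma))$. For $Y_0\subseteq Y$ we identify $D(Y_0)$ with the elements supported in $Y_0$. A *dilator* is a semidilator that preserves well-orders, and $\mathsf{Dil}(D)$ asserts that $D$ is one.

An *embedding* of semidilators is a natural transformation. Embeddings preserve supports [11]. We write $D\le E$ if there is an embedding, and $D\equiv E$ if $D\le E\le D$.

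A recursive $D$ with $T\vdash\mathsf{Dil}(D)$ is *$T$-provable*. For $\Pi^1_2$-sound $T$, the dilator $|T|_{\Pi^1_2}$ is, up to $\equiv$, the sum $\sum_nD_n$ of all $T$-provable dilators [1]. Consequently, if each $F_n$ is $T$-provable and every $T$-provable dilator embeds into $F_n$ for all large $n$, then $|T|_{\Pi^1_2}\equiv\sum_nF_n$.

### 2.2. Functorial trees

The *pattern* of a finite sequence over $\omega+Y$ records its entries from $\omega$ and the relative order of its entries from $Y$. The latter are its *parameters*. A *functorial tree* $P$ assigns to each $Y$ a tree $P(Y)$ on $\omega+Y$, where membership depends only on the pattern.

A sequence $t$ is *left of* $s$ if they differ at some place and $t$ has the smaller entry at the first such place. The Kleene–Brouwer order puts $t<s$ if $t$ is left of $s$ or properly extends $s$. This order makes $P$ a semidilator. For a well-order $Y$, $\mathsf{ACA}_0$ proves that $P(Y)$ is well-ordered iff it has no infinite branch.

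**Lemma 2.1** ($\mathsf{ACA}_0$; cf. [1, Lemma 8]). *Every linear order $C$ with field in $\omega$ embeds into the Kleene–Brouwer order of the tree of $C$-descending sequences, whose entries are compared as natural numbers.*

*Proof.* Go through $C$ in numerical order. Send $c$ to $s^\frown\langle c\rangle$, where $s$ is the image of the $C$-least earlier element above $c$, or is empty if there is none. Among the nodes chosen so far, the new node is the immediate predecessor of $s$. ∎

### 2.3. Iterated hyperjumps

Let $\nu$ be a linear order. A *$\nu$-system* consists of a set of *atoms*, a *level* $\ell(p)\in\nu$ for each atom, and a set of *clauses* $(p,u,q)$. In a clause, $p$ and $q$ are atoms of the same level, and $u$ is a finite partial function from atoms of lower level to $\{0,1\}$.

For a set $H$ of atoms, put $q\prec_Hp$ if there is a clause $(p,u,q)$ with $u\subseteq\chi_H$. We call $H$ a *solution* if $\prec_H$ is well-founded on $H$ and
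$$p\in H\iff\forall q\prec_Hp\ (q\in H).\tag{1}$$

The *universal $\nu$-system over $Z$* has atoms $(\mu,n)$ of level $\mu$. It has the clause $((\mu,n),u,(\mu,m))$ whenever the $n$-th machine enumerates $m$ from the oracle $Z$ and the answers $u$ about atoms of level below $\mu$. Its solution is $\mathsf{HJ}^\nu(Z)$. Each level of this set is a complete $\Pi^1_1$-set relative to $Z$ and the lower levels. The assertion that it exists is $\Sigma^1_2$.

**Lemma 2.2** ($\mathsf{ACA}_0$). *Let $\nu$ be a well-order recursive in $Z$.*

1. *A $\nu$-system has at most one solution.*
2. *Suppose that $\mathsf{HJ}^\nu(Z)$ exists. Every $\nu$-system with $Z$-recursive atoms and levels and $Z$-r.e. clauses has a solution recursive in $Z\oplus\mathsf{HJ}^\nu(Z)$.*
3. *If $\nu=\mu+\lambda$, then $\mathsf{HJ}^\nu(Z)$ exists iff $R=\mathsf{HJ}^\mu(Z)$ and $\mathsf{HJ}^\lambda(Z\oplus R)$ exist. In that case both are recursive in $Z\oplus\mathsf{HJ}^\nu(Z)$.*

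*Proof.* At the least level where two solutions differ, they define the same relation $\prec$. A $\prec$-minimal atom that lies in the first solution but not the second contradicts (1). This proves the first item.

For the second, the recursion theorem gives a function $f$ such that machine $f(p)$ enumerates $f(q)$ exactly when it finds a clause $(p,u,q)$ in which each $u(p')$ is the answer about $(\ell(p'),f(p'))$. Then $\{p:(\ell(p),f(p))\in\mathsf{HJ}^\nu(Z)\}$ is a solution.

The third item follows from the second. In one direction, stack the two universal systems. In the other, substitute $R$ into the upper part of the universal $\nu$-system. ∎

## 3. Functorial boundedness

In this section we turn proofs of well-foundedness into embeddings of dilators. The first step treats trees. It extends the implicational dilators of [1, 14].

**Lemma 3.1.** *Let $F$ be recursive and $\mathsf{ACA}_0$-provably a semidilator. Let $\theta(\alpha,P)$ be a $\Sigma^1_1$-formula implying that $\alpha$ is a linear order and $P$ is a functorial tree. Suppose that $T$ proves:*

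> *if $\theta(\alpha,P)$ holds and $\alpha+Y+F(Y)$ is well-ordered, then $P(Y)$ has no infinite branch.*

*Then there is a $T$-provable primitive recursive functorial tree $G$ for which $\mathsf{ACA}_0$ proves: if $\theta(\alpha,P)$ holds, then $P(Y)$ embeds into $G(\alpha+Y+F(Y))$, naturally in $Y$.*

*Proof.* By Kleene's normal form, there is a $\Pi^0_1$-condition on $z\in\omega^\omega$ saying that $z$ codes $\alpha$, $P$ and a witness to $\theta(\alpha,P)$. Enumerate the formal expressions $\tau_i$ that denote elements of $F$ in terms of variables $v_0,v_1,\dots$, in such a way that $\tau_i$ uses only $v_0,\dots,v_i$.

Consider the following requirements on a sequence $z_0,f_0,x_0,g_0,z_1,f_1,x_1,g_1,\dots$ over $\omega+X$.

- The sequence $z$ satisfies the condition above, and so codes some $\alpha$ and $P$.
- The map $i\mapsto f_i$ embeds $\alpha$ into $X$.
- The sequence $(x_i)$ is a branch of $P(X)$.
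- Let $Y_0$ be the set of parameters of $(x_i)$. If $\tau_i(\vec x)$ and $\tau_j(\vec x)$ denote elements of $F(Y_0)$, then $g_i,g_j$ lie in $X$ and are ordered as these elements are.

Each requirement is $\Pi^0_1$ in the pattern. Let $G(X)$ consist of the finite sequences in which no violation is found within as many steps as their length. For well-ordered $X$, an infinite branch makes $\alpha+Y_0+F(Y_0)$ well-ordered and yields a branch of $P(Y_0)$. Hence $T\vdash\mathsf{Dil}(G)$.

Now assume $\theta(\alpha,P)$, fix a suitable $z$, and put $X=\alpha+Y+F(Y)$. Send $\langle x_0,\dots,x_{n-1}\rangle\in P(Y)$ to the sequence of length $4n$ in which $f_i$ is the element $i$ of $\alpha$ and $g_i=\tau_i(\vec x)\in F(Y)$. Use $0$ where these are undefined. This map is natural in $Y$. Since $g_i$ depends only on $x_0,\dots,x_i$, it preserves the Kleene–Brouwer order. ∎

To pass from trees to arbitrary dilators, we use Girard's description of their order.

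**Theorem 3.2** (Girard [11, §§3.2, 6.4]; see [8, §2] for this form). *Let $E$ be a dilator. Each element of $E(Y)$ has a unique expression $\sigma(\vec y)$, where $\sigma$ is in the trace of $E$ and $\vec y$ lists $n_\sigma$ distinct elements of $Y$ in a relative order prescribed by $\sigma$. There are numbers $m(\sigma,\tau)=m(\tau,\sigma)\le\min(n_\sigma,n_\tau)$, with $m(\sigma,\sigma)=n_\sigma$, and an asymmetric relation $\lhd$ such that:*

1. *$\sigma$ and $\tau$ prescribe the same relative order for their first $m(\sigma,\tau)$ arguments;*
2. *$\sigma(\vec x)$ and $\tau(\vec y)$ are compared lexicographically by these arguments, and by $\lhd$ if these arguments agree;*
3. *$m(\rho,\tau)\ge\min(m(\rho,\sigma),m(\sigma,\tau))$.*

**Lemma 3.3.** *Every recursive dilator $E$ embeds into a functorial tree $P$ with the following property. There is a $\Sigma^1_1$-formula $\theta$, true of $P$, such that $\mathsf{ACA}_0\vdash\theta(P')\land\mathsf{Dil}(E)\to\mathsf{Dil}(P')$.*

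*Proof.* For $k\le n_\sigma$, put $[\sigma]_k=\{\sigma\}\cup\{\tau:m(\sigma,\tau)>k\}$. By item 3, these classes partition the trace elements of arity at least $k$. Distinct classes $[\sigma]_k$ and $[\tau]_k$ are *siblings* if $m(\sigma,\tau)=k$.

We claim that $\lhd$ induces a linear order on each family of siblings. Work in $E(\mathbb Q)$ with the first $k$ arguments fixed. Elements from different siblings are then compared by $\lhd$. It suffices to rule out $\sigma\lhd\tau\lhd\rho$, where $\sigma,\rho$ lie in one class and $\tau$ in a sibling. In that case $\sigma\ne\rho$, so $m(\sigma,\rho)>k$. We can choose the next arguments so that the element built from $\rho$ is below the one built from $\sigma$. This contradicts transitivity.

By item 2, $E(Y)$ is now ordered lexicographically by the *codes*
$$[\sigma]_0,\ y_0,\ [\sigma]_1,\ y_1,\ \dots,\ y_{n-1},\ [\sigma]_n\qquad(n=n_\sigma),$$
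and no code extends another. Apply Lemma 2.1 to each family of siblings. If a class is sent to $\langle d_0,\dots,d_j\rangle$, replace it in all codes by the word $0,d_0,\dots,0,d_j,1$. The lexicographic order is unchanged. Let $P$ be the functorial tree generated by the resulting words, so that $E\le P$. Let $\theta(P')$ say that $P'$ arises in this way from data satisfying Theorem 3.2 for $E$.

Argue in $\mathsf{ACA}_0$, and suppose that $P'(Y)$ has an infinite branch for a well-order $Y$. Put $Y'=(1+Y)\times\omega$. Replace each parameter $y$ in a finite initial part of a code by some $(y,i)\in Y'$. All gaps between these parameters, including the two outer ones, are infinite. So the part can be completed to the code of an element of $E(Y')$. There are two cases.

Suppose that the branch spells an infinite word $B_0,y_0,B_1,y_1,\dots$. For each $n$, complete
$$B_0,\ (y_0,0),\ \dots,\ B_{n-1},\ (y_{n-1},0),\ B_n,\ (y_n,1).$$
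The resulting elements descend.

Otherwise the branch spells a finite word and then a descending sequence of siblings $B^0>B^1>\cdots$. Replace each $y$ in that word by $(y,0)$, append $B^n$, and complete. These elements descend as well. In both cases $E$ is not a dilator. ∎

The next result was announced by Aguilera and Pakhomov [2]. We include a proof because theirs has not appeared. The treatment of the Turing jump uses an ordinal assignment of the kind familiar from $\varepsilon$-substitution and from [16].

**Theorem 3.4.** *Every $\mathsf{ACA}_0$-provable dilator embeds into $\exp_n$ for all large $n$. Hence $|\mathsf{ACA}_0|_{\Pi^1_2}\equiv\sum_n\exp_n$.*

*Proof.* Each $\exp_n$ is $\mathsf{ACA}_0$-provable. Call a dilator *exponential* if it embeds into some $\exp_n$. We have $\exp_n+1\le\exp_{n+1}$, $A+A\le\omega^{A+1}$ and $A\times A\le\omega^{A+A}$. So exponential dilators are closed under $+$, $\times$ and $\omega^{(\cdot)}$. They include the identity and the constants below $\varepsilon_0$.

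By Lemmas 3.3 and 3.1, it suffices to treat an $\mathsf{ACA}_0$-provable primitive recursive functorial tree $G$. A *ranking* of $G$ is a natural map $\rho:G\to F$ that decreases from each node to its children. Given a ranking, send $s=\langle x_0,\dots,x_{m-1}\rangle$ to
$$\sum_{i<m}\omega^{(\rho(s\restriction i),\,x_i)}+\omega^{(\rho(s),\,\top)}.$$
This embeds $G(Y)$ into $\omega^{F(Y)\times(\omega+Y+1)}$. So we only need a ranking with exponential $F$.

The patterns along an infinite branch form a real $z$, which determines the order $Y_z$ of its parameters. There is an $n$ such that, provably in $\mathsf{ACA}_0$, $z^{(n)}$ computes a descending sequence in $Y_z$ for every such $z$. Otherwise compactness gives a model with a $z$ for which this fails at every standard $n$. The sets recursive in these jumps form a model of $\mathsf{ACA}_0$ in which $G$ is not a dilator.

After increasing $n$ by two, we can compute the least index of a descending sequence. So we may assume that a single program provably works for all $z$. We construct the ranking by induction on $n$, for all such trees at once.

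Let $n=0$. For a node $s$, let $o(s)$ be the descending sequence of parameters of $s$ that the program outputs from the pattern of $s$ in $|s|$ steps. The relation “is a child with the same value of $o$” on patterns is provably well-founded. By Gentzen's theorem it has a rank function $r$ into some $\gamma<\varepsilon_0$. Put $\rho(s)=(y,r(s))\in(Y+1)\times\gamma$, where $y$ is the last entry of $o(s)$, or the top element if there is none.

For the induction step, let $G'$ consist of the initial parts of sequences $x_0,j_0,x_1,j_1,\dots$ with $(x_i)$ in $G$. Here $j_i$ is a guess, not yet refuted, at the halting time of machine $i$ with oracle $z$, and $0$ means “never”. Branches of $G'$ compute $z'$. By the induction hypothesis, $G'$ has a ranking $\rho'$ into an exponential dilator.

For $s\in G(Y)$ of length $m$, let $j_i$ be the halting time if it is at most $m$, and $0$ otherwise. Let $s_i\in G'(Y)$ interleave the first $i$ entries of $s$ and $j$. Put
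$$\rho(s)=\sum_{i<m,\ j_i=0}\omega^{\rho'(s_i)}+\omega^{\rho'(s_m)}\cdot2.$$
Pass to a child of $s$. If no guess changes, at least one copy of $\omega^{\rho'(s_m)}$ is replaced by smaller powers. Otherwise the first guess $j_i$ to change was $0$. Its summand disappears, and all later exponents are smaller than $\rho'(s_i)$. So $\rho$ is a ranking. ∎

## 4. The collapse of a dilator

Let $\nu$ be a linear order with least element $0$, and let $D$ be a semidilator. The order $X$ of *terms* is the direct limit of
$$\emptyset\to\nu\times D(\emptyset)\to\nu\times D(\nu\times D(\emptyset))\to\cdots.$$
Then $X\cong\nu\times D(X)$. We write $\psi_\mu\sigma$ for the term corresponding to $(\mu,\sigma)$, and call $\mu$ its *level* and $\sigma$ its *argument*. Its immediate subterms are the elements of $\operatorname{supp}(\sigma)$. They appear earlier in the limit, which justifies recursion on terms. Put
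$$\operatorname{Arg}_\mu(\sigma)=\bigcup\{\{\tau\}\cup\operatorname{Arg}_\mu(\tau):\psi_\lambda\tau\in\operatorname{supp}(\sigma),\ \lambda\ge\mu\}.$$
The term $\psi_\mu\sigma$ is *normal* if its immediate subterms are normal and every element of $\operatorname{Arg}_\mu(\sigma)$ is below $\sigma$. This is the notation system of [10], which abstracts that of [4].

**Definition 4.1.** $\Psi_\nu(D)(Y)$ is the order of normal terms of level $0$ over the semidilator $D(Y+\cdot)$. For empty $\nu$ we put $\Psi_0(D)=D$.

The support of a term is the set of elements of $Y$ occurring in it. This makes $\Psi_\nu(D)$ a semidilator, recursive in $\nu$ and $D$. An embedding $D\le E$ preserves supports, so by recursion on terms it induces $\Psi_\nu(D)\le\Psi_\nu(E)$. Likewise $\Psi_\nu(D)\le\Psi_{\nu'}(D)$ when $\nu$ is a non-empty initial segment of $\nu'$.

**Lemma 4.2.**

1. *$\Psi_\nu(\sum_nD_n)(Y)$ is the union of its initial segments $\Psi_\nu(D_0+\dots+D_n)(Y)$.*
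2. *For non-empty $\nu$, $G(Y+\Psi_\nu(D)(Y))$ embeds into $\Psi_\nu(D+G)(Y)$, naturally in $Y$.*

*Proof.* The set $\operatorname{Arg}_0(\sigma)$ consists of the arguments of all proper subterms of $\psi_0\sigma$. If this term is normal and $\sigma$ lies in the first $n+1$ summands, then so do all these arguments. This gives the first item.

For the second, send $\tau$ to $\psi_0\tau$, reading $\tau$ in the summand $G$. This term is normal, because $\operatorname{Arg}_0(\tau)$ lies in the summand $D$. ∎

**Proposition 4.3** ($\mathsf{ACA}_0$). *Let $\nu$ be a well-order and $D$ a dilator, both recursive in $Z$. If $\mathsf{HJ}^\nu(Z)$ exists, then the normal terms over $D$ are well-ordered.*

*Proof.* Let $K_\mu(\xi)$ be $\{\xi\}$ if $\xi$ has level below $\mu$, and otherwise the union of the sets $K_\mu(\eta)$ over the immediate subterms $\eta$. Put $K(\xi)=K_\mu(\xi)$ for the level $\mu$ of $\xi$. Let $L(\xi)$ be the closure of $K(\xi)$ under $K$.

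Take the normal terms as the atoms of a $\nu$-system. For $\eta<\xi$ of the same level, include the clause $(\xi,u,\eta)$, where $u$ is constantly $1$ on $L(\eta)$. Let $H$ be the solution given by Lemma 2.2, and put $W=\{\xi\in H:L(\xi)\subseteq H\}$. Note that $L(\xi)\subseteq H$ iff $K(\xi)\subseteq W$. We have three facts.

- (a) $W$ is well-ordered, because each of its levels is.
- (b) If $\xi\in W$, then $K_\mu(\xi)\subseteq W$ for all $\mu$. This follows by induction on terms: when $\mu$ is at most the level of $\xi$, we have $K_\mu(\xi)=\bigcup_{\eta\in K(\xi)}K_\mu(\eta)$.
- (c) Let $\xi$ be normal with $K(\xi)\subseteq W$. If $W$ contains every normal $\eta<\xi$ of the same level with $K(\eta)\subseteq W$, then $\xi\in W$. This is (1).

By (a), $D(W)$ is well-ordered. We show by induction on $\sigma\in D(W)$ that every normal term $\psi_\mu\sigma$ lies in $W$. By (b), $K(\psi_\mu\sigma)\subseteq W$. To apply (c), take a normal $\eta=\psi_\mu\tau$ with $\tau<\sigma$ and $K(\eta)\subseteq W$.

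Consider $\eta$ and its subterms that are reached through levels $\ge\mu$ only. By normality their arguments are at most $\tau$. Each of their immediate subterms is again of this kind or lies in $K(\eta)$. Induction on terms, together with the induction hypothesis for $\sigma$, puts all of them in $W$. Thus $\eta\in W$, and (c) gives $\psi_\mu\sigma\in W$.

A final induction on terms shows that all normal terms lie in $W$. ∎

## 5. Collapsing a search tree

We work in $\mathsf{ACA}_0$ throughout this section. Fix a real $Z$, a linear order $\nu$ with least element $0$, and a linear order $b$. Extend the universal $\nu$-system over $Z$ by the elements of $b+\{*\}$ as new atoms of level $0$, with clauses $(x,\emptyset,y)$ for $y<x$. We identify atoms and clauses with natural numbers.

### 5.1. The search tree

Let $X$ be a linear order, and write $\bot$ for the least element of $\omega+X$. A *claim* is a pair $(p,\xi)$ of an atom and a *rank* $\xi\in\{\bot\}\cup X$. It is *negative* if $\xi=\bot$ and *positive* otherwise. Its level is $\ell(p)$.

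For a set $\Gamma$ of claims, $\Gamma\vDash u$ means that $\Gamma$ has a positive claim about each $p$ with $u(p)=1$ and a negative claim about each $p$ with $u(p)=0$. There are three kinds of *questions for $\Gamma$*.

- $\mathrm{Test}(p)$, for any atom $p$. Its answers are $\langle\xi\rangle$ for $\xi\in\{\bot\}\cup X$. This answer claims $(p,\xi)$.
- $\mathrm{Why}(p)$, if $(p,\bot)\in\Gamma$. Its answers are $\langle k,\xi_1,\dots,\xi_m\rangle$, where $k=(p,u,q)$ is a clause and $p_1<\dots<p_m$ is the domain of $u$. We require $\xi_i=\bot$ if $u(p_i)=0$, and $\xi_i\in X$ otherwise. This answer claims $(q,\bot)$ and all $(p_i,\xi_i)$.
- $\mathrm{Down}(p,\xi,k)$, if $(p,\xi)\in\Gamma$ is positive, $k=(p,u,q)$ is a clause, and $\Gamma\vDash u$. Its answers are $\langle\eta,r\rangle$ with $r\in\{p,q\}$, $\eta\in X$ and $\eta<\xi$. This answer claims $(r,\eta)$.

A *position* $s$ is a concatenation of answers to questions asked in turn. Let $\operatorname{Cl}(s)$ consist of $(*,\bot)$ and the claims made by these answers, listed in the order in which they were made.

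To fix the questions, enumerate with infinite repetition the tasks “test $p$”, “ask Why for the $i$-th claim” and “ask Down for the $i$-th claim and the clause $k$”. After $n$ answers, ask the question given by the $n$-th task if it is a question for $\operatorname{Cl}(s)$, and $\mathrm{Test}(*)$ otherwise. All of this depends only on patterns. Let $S=S(Z,\nu,b)$ be the functorial tree generated by the positions.

**Lemma 5.1.** *If $S(X)$ has an infinite branch for a well-order $X$, then $\mathsf{HJ}^\nu(Z)$ exists and $b$ is ill-founded.*

*Proof.* Let $\Delta$ be the set of claims along the branch. Every question for $\Delta$ is answered on the branch. Let $H$ be the set of atoms with a positive claim, and let $h(p)\in X$ be the least rank claimed for $p\in H$. The question $\mathrm{Down}(p,h(p),k)$ cannot be answered with a smaller rank for $p$. Hence
$$p\in H,\ (p,u,q)\text{ a clause},\ \Delta\vDash u\quad\Longrightarrow\quad q\in H\text{ and }h(q)<h(p).\tag{2}$$

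Suppose that some $p\in H$ also has a negative claim, and choose one with $h(p)$ least. The answer to $\mathrm{Why}(p)$ gives a clause $(p,u,q)$ with $\Delta\vDash u$ and $(q,\bot)\in\Delta$. By (2), this contradicts minimality.

Every atom is tested, so $\Delta\vDash u$ is now equivalent to $u\subseteq\chi_H$. By (2) and the answers to Why, $H$ is a solution. Its restriction to the universal system is $\mathsf{HJ}^\nu(Z)$. Since $*\notin H$, condition (1) yields a descending sequence in $b$. ∎

### 5.2. Derivations

From now on, $X$ is the order of all terms over $\nu$ and $S$. We consider only claims $(p,\xi)$ in which $\xi$ is $\bot$ or a term of level $\ell(p)$, and only answers that make such claims.

A *context* is a finite set of claims. It is *$\mu$-bounded* if all its claims have level at most $\mu$. It is *$\mu$-ready* if, in addition, its claims of level $\mu$ are negative. We write $\Gamma,a$ for $\Gamma$ together with the claims of the answer $a$.

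For a context $\Gamma$ and a position $s\in S(X)$, define $\Gamma\vdash s$ by finite derivations with the following rules.

- **(Ax)** $\operatorname{Cl}(s)\vdash s$.
- **(Weak)** If $\Gamma\vdash s$ and $\Gamma\subseteq\Gamma'$, then $\Gamma'\vdash s$.
- **(Up)** Let $(p,u,q)$ be a clause. Suppose that $\Gamma$ is $\ell(p)$-bounded, $(q,\bot)\in\Gamma$ and $\Gamma\vDash u$. If $\Gamma,(p,\bot)\vdash s$, then $\Gamma\vdash s$.
- **(Cut)** Let $\mu=\ell(p)$. Suppose that $\Gamma$ is $\mu$-bounded, $\Gamma_0\subseteq\Gamma$ is $\mu$-ready, and $t$ is left of $s$. If $\Gamma_0,(p,\bot)\vdash t$ and $\Gamma,(p,\psi_\mu t)\vdash s$, then $\Gamma\vdash s$.

**Lemma 5.2.** *If $\Gamma\vdash s$ and $\Gamma$ is $0$-ready, then $\psi_0s$ is normal.*

*Proof.* Define $\operatorname{Arg}_\kappa(\Gamma)$ like $\operatorname{Arg}_\kappa(s)$, with the positive ranks in $\Gamma$ in place of the support. We prove two statements about any derivable $\Gamma\vdash s$, by induction on the derivation.

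- (i) For each $\kappa$, every element of $\operatorname{Arg}_\kappa(s)$ is below $s$ or lies in $\operatorname{Arg}_\kappa(\Gamma)$.
- (ii) If all positive ranks in $\Gamma$ are normal, then so are all terms in $\operatorname{supp}(s)$.

Only (Cut) needs an argument. The claim $(p,\psi_\mu t)$ contributes at most $\{t\}\cup\operatorname{Arg}_\kappa(t)$ to $\operatorname{Arg}_\kappa$. By (i) for the first premise, each of these elements is at most $t<s$ or lies in $\operatorname{Arg}_\kappa(\Gamma_0)$. This proves (i).

For (ii), note that $\operatorname{Arg}_\mu(\Gamma_0)$ is empty because $\Gamma_0$ is $\mu$-ready. So (i) and (ii) for the first premise show that $\psi_\mu t$ is normal. Now apply (ii) for the second premise.

A $0$-ready context has no positive claims, so the lemma follows. ∎

The next lemma is the heart of the proof. To state it uniformly, we allow a fourth question, $\mathrm{Wait}$, for every context. It has a single answer, which claims nothing.

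**Lemma 5.3.** *From a derivation of $\Gamma\vdash s$ we can compute a question $Q$ for $\Gamma$ and, for each answer $a$ to $Q$, a position $s[a]$ properly extending $s$ and a derivation of $\Gamma,a\vdash s[a]$. Moreover:*

- *(A) If $Q$ is a Test or Down question and $a$ claims a smaller rank than $a'$, then $s[a]$ is left of $s[a']$.*
- *(B) If $Q=\mathrm{Test}(p)$, then $\Gamma$ is not $\ell(p)$-ready.*

*Proof.* We use recursion on the derivation. Termination and correctness are arithmetical statements, so the induction is available in $\mathsf{ACA}_0$. We begin with three observations.

First, (B) can always be arranged afterwards. Suppose that we have everything else, that $Q=\mathrm{Test}(p)$, and that $\Gamma$ is $\mu$-ready for $\mu=\ell(p)$. Put $t=s[\bot]$ and $\xi=\psi_\mu t$. Then $\Gamma,(p,\bot)\vdash t$ and $\Gamma,(p,\xi)\vdash s[\xi]$. By (A), $t$ is left of $s[\xi]$. Thus (Cut) gives $\Gamma\vdash s[\xi]$, and we replace $Q$ by Wait.

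Second, suppose that a question for $\Gamma$ satisfies (B). If $\Gamma$ is $\mu$-bounded or $\mu$-ready, then so is $\Gamma,a$ for each answer $a$. This is immediate from the form of the answers.

Third, a claim of maximal level in $\Gamma$ is never needed for the condition $\Gamma\vDash u$ of a Down question, since $u$ concerns lower levels.

We now go through the rules.

*(Ax).* Let $Q$ be the question asked at $s$, and put $s[a]=s^\frown a$. Condition (A) holds because answers to Test and Down begin with their rank.

*(Weak).* Keep the question and positions, and weaken the derivations.

*(Up).* Apply the induction hypothesis to $\Gamma,(p,\bot)\vdash s$. Suppose that it gives $\mathrm{Why}(p)$. Answer with the clause $(p,u,q)$ and claims taken from $\Gamma$. This answer $a$ adds nothing to $\Gamma$, so (Up) gives $\Gamma\vdash s[a]$, and we take Wait. Any other question is a question for $\Gamma$ by the third observation. We keep it and apply (Up) after each answer, as the second observation permits.

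*(Cut).* Put $\xi=\psi_\mu t$. The induction hypothesis for $\Gamma,(p,\xi)\vdash s$ gives a question $Q_1$ and positions $s[a]$. If $Q_1$ is not of the form $\mathrm{Down}(p,\xi,k)$, then it is a question for $\Gamma$. We keep it and repeat the cut after each answer. This is possible because $\Gamma,a$ is $\mu$-bounded and $t$ is left of $s[a]$.

So assume that $Q_1=\mathrm{Down}(p,\xi,k)$ with $k=(p,u,q)$. Then $\Gamma\vDash u$. We will use the following fact.

> (†) Let $\Gamma'\supseteq\Gamma$ be $\mu$-bounded, and let $\Gamma_0'\subseteq\Gamma'$ be $\mu$-ready. Suppose that $r\in\{p,q\}$, that $t'$ properly extends $t$, and that $\Gamma_0',(r,\bot)\vdash t'$. Then $a=\langle\psi_\mu t',r\rangle$ answers $Q_1$, and $\Gamma'\vdash s[a]$.

Indeed, $a$ is an answer because $t'<t$. Weakening gives $\Gamma',(p,\xi),(r,\psi_\mu t')\vdash s[a]$. Both $t'$ and $t$ are left of $s[a]$. So we can cut first $(r,\psi_\mu t')$ and then $(p,\xi)$.

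Now apply the induction hypothesis to $\Gamma_0,(p,\bot)\vdash t$. It gives a question $Q_0$ and positions $t[a_0]$.

Suppose that $Q_0=\mathrm{Why}(p)$. Let $a_0$ be the answer with the clause $k$ and claims for $u$ taken from $\Gamma$. Add these claims for $u$ to $\Gamma_0$, obtaining a $\mu$-ready $\Gamma_0'\subseteq\Gamma$. Then $\Gamma_0',(q,\bot),(p,\bot)\vdash t[a_0]$, and (Up) removes $(p,\bot)$. By (†) with $r=q$, we get $\Gamma\vdash s[a]$ for some $a$. We take Wait.

Otherwise $Q_0$ is a question for $\Gamma_0$, hence for $\Gamma$, and we take $Q=Q_0$. For each answer $a_0$, the context $\Gamma_0,a_0$ is $\mu$-ready, and $\Gamma_0,a_0,(p,\bot)\vdash t[a_0]$. By (†) with $r=p$,
$$\Gamma,a_0\vdash s[\langle\psi_\mu t[a_0],p\rangle].$$
We assign this position to $a_0$. Condition (A) follows from (A) for $Q_0$ and then for $Q_1$. ∎

**Proposition 5.4** ($\mathsf{ACA}_0$). *If $\Psi_\nu(S)(\emptyset)$ is well-ordered, then $b$ embeds into it.*

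*Proof.* For $x\in b+\{*\}$, let $e(x)$ be the least term $\psi_0s$ with $(x,\bot)\vdash s$, if there is one. These terms are normal by Lemma 5.2. By (Ax), $e(*)$ is defined.

Suppose that $e(x)=\psi_0s$, and apply Lemma 5.3. The context has no positive claim and is ready at every level, so the question is Wait or $\mathrm{Why}(x)$. Minimality excludes Wait.

For $y<x$, answer with the clause $(x,\emptyset,y)$. Then (Up) gives $(y,\bot)\vdash s[a]$ with $s[a]<s$. So $e(y)$ is defined and $e(y)<e(x)$. ∎

**Remark 5.5.** If $\mathsf{HJ}^\nu(Z)$ does not exist, then $S$ is a dilator for every $b$. Taking $b$ ill-founded shows that $\Psi_\nu(S)$ is not a dilator. This reproves the hard direction of the theorem of Freund and Rathjen [10] over $\mathsf{ACA}_0$.

## 6. Connecting the proof-theoretic dilator and impredicative ordinal analysis

### 6.1. The main theorem

**Proposition 6.1.** *Let $\theta(Z,\alpha,\nu,b)$ be a $\Sigma^1_1$-formula implying that $\alpha,\nu,b$ are linear orders. Assume that it implies either that $\nu$ is empty or that $\nu$ has a least element. Suppose that*
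$$T\vdash\theta\land\mathsf{WO}(\alpha)\land\text{“$\mathsf{HJ}^\nu(Z)$ exists”}\to\mathsf{WO}(b).$$
*Then there is a $T$-provable primitive recursive functorial tree $D$ for which $\mathsf{ACA}_0$ proves: if $\theta$ holds and $\Psi_\nu(D)(\alpha)$ is well-ordered, then $b$ embeds into $\Psi_\nu(D)(\alpha)$.*

*Proof.* Let $\nu$ have a least element. By Lemma 5.1, we can apply Lemma 3.1 with $F=0$ to the formula $\exists Z,\nu,b\,(\theta\land P=S(Z,\nu,b))$. This gives a $T$-provable $D$ with $S\le D(\alpha+\cdot)$ whenever $\theta$ holds. Hence $\Psi_\nu(S)(\emptyset)$ embeds into $\Psi_\nu(D)(\alpha)$, and Proposition 5.4 applies.

For empty $\nu$, use instead the constant tree of $b$-descending sequences and Lemma 2.1. ∎

Given a real $R$, add a set constant for it to the language. We name $R$-recursive orders by programs using this constant, and $\mathsf{WO}(b)$ includes the assertion that the program defines a linear order. For a theory $U$ in this language, put
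$$|U|_{\Pi^1_1[R]}=\sup\{\operatorname{otp}(b):b\text{ is $R$-recursive and }U\vdash\mathsf{WO}(b)\}.$$
Let $U^*$ be $U$ together with all true $\Sigma^1_1$-sentences about $R$. If $R$ is a $\Sigma^1_2$-singleton, we recover the definition in [14] by adding its defining formula as an axiom about the constant.

**Theorem 6.2.** *Let $T$ be $\Pi^1_2$-sound, let $R$ be any real, and let $\alpha,\nu$ be $R$-recursive well-orders with $T+\mathsf{WO}(\alpha)\vdash\mathsf{WO}(\nu)$. For $U=T+\mathsf{WO}(\alpha)+\text{“$\mathsf{HJ}^\nu(R)$ exists”}$ we have*
$$|U|_{\Pi^1_1[R]}=|U^*|_{\Pi^1_1[R]}=\Psi_\nu(|T|_{\Pi^1_2})(\alpha).$$

*Proof.* Write $|T|_{\Pi^1_2}=\sum_nD_n$. For each $n$, the theory $U$ proves that $(D_0+\dots+D_n)(\alpha+\cdot)$ is a dilator. By Proposition 4.3, it proves that the $R$-recursive order $\Psi_\nu(D_0+\dots+D_n)(\alpha)$ is well-founded. These orders are really well-founded, by the same proposition. Lemma 4.2 gives
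$$\Psi_\nu(|T|_{\Pi^1_2})(\alpha)\le|U|_{\Pi^1_1[R]}\le|U^*|_{\Pi^1_1[R]}.$$

Conversely, let $U^*\vdash\mathsf{WO}(b)$. There is a $\Sigma^1_1$-formula $\chi$, true of $R$, such that $T$ proves
$$\forall Z\,\bigl[\chi(Z)\land\mathsf{WO}(\alpha^Z)\land\text{“$\mathsf{HJ}^{\nu^Z}(Z)$ exists”}\to\mathsf{WO}(b^Z)\bigr].$$
This sentence is $\Pi^1_2$, so $b^R$ is a well-order. Apply Proposition 6.1, with $\theta$ saying that $\chi(Z)$ holds and that the three orders are computed from $Z$ by the given programs. We obtain a $T$-provable $D$ with $b\le\Psi_\nu(D)(\alpha)\le\Psi_\nu(|T|_{\Pi^1_2})(\alpha)$. ∎

The theorem also applies to every theory between $U$ and $U^*$. For $\nu=0$, the theory in Theorem 1.1 is one of these. Indeed, the existence of a branch at $\alpha$ generating $R$ is a true $\Sigma^1_1$-sentence about $R$.

### 6.2. The ordinal spectrum

Put $\omega_0^{\mathsf{CK}}=0$ and take suprema at limit indices. We use the classical fact that, for recursive $\mu$, the least ordinal not recursive in $\mathsf{HJ}^\mu(\emptyset)$ is $\omega_{\mu+1}^{\mathsf{CK}}$ (cf. [14, §3 and Appendix A]).

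**Corollary 6.3.** *Let $T$ be $\Pi^1_2$-sound, and let $\nu=\mu+\lambda$ be a recursive well-order with $T\vdash\mathsf{WO}(\nu)$. Put $T_\nu=T+\text{“$\mathsf{HJ}^\nu(\emptyset)$ exists”}$. Then*
$$|T_\nu|_{\Pi^1_1[\mathsf{HJ}^\mu(\emptyset)]}=\Psi_\lambda(|T|_{\Pi^1_2})(\omega_\mu^{\mathsf{CK}}).$$
*Moreover, $|T_\nu|_{\Pi^1_2}(\alpha)=\Psi_\lambda(|T|_{\Pi^1_2})(\alpha)$ whenever $\omega_\mu^{\mathsf{CK}}\le\alpha<\omega_{\mu+1}^{\mathsf{CK}}$.*

*Proof.* The theory $T_\nu$ is $\Pi^1_2$-sound, since its new axiom is a true $\Sigma^1_2$-sentence. Let $R=\mathsf{HJ}^\mu(\emptyset)$, and take an $R$-recursive copy of $\alpha$. All $\prec_R$-ranks of elements of $R$ are below $\omega_\mu^{\mathsf{CK}}$. So the following $\Sigma^1_1$-sentence is true: $R$ satisfies (1), and some map from $R$ to $\alpha$ decreases along $\prec_R$. Together with $\mathsf{WO}(\alpha)$, it implies $R=\mathsf{HJ}^\mu(\emptyset)$.

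Put $U=T+\mathsf{WO}(\alpha)+\text{“$\mathsf{HJ}^\lambda(R)$ exists”}$. By Lemma 2.2, $U^*$ is equivalent to $(T_\nu+\mathsf{WO}(\alpha))^*$. Applying Theorem 6.2 to both theories proves the second assertion.

For the first, choose a particular copy $\alpha$ of $\omega_\mu^{\mathsf{CK}}$. Sum, over the levels $\kappa<\mu$ and then over the atoms $p\in R$ of level $\kappa$, the Kleene–Brouwer orders of the trees of $\prec_R$-descents from $p$. Attach witnessing computations to the descents, so that each tree is recursive in the lower levels. The block for $\kappa$ has order type $\omega_{\kappa+1}^{\mathsf{CK}}$, so $\alpha$ has the right type. Moreover, $T$ proves $\mathsf{WO}(\alpha)$ from $R=\mathsf{HJ}^\mu(\emptyset)$. Hence $T_\nu+\text{“$R=\mathsf{HJ}^\mu(\emptyset)$”}$ lies between $U$ and $U^*$. ∎

### 6.3. Dilators of impredicative theories

In this subsection, recursive well-orders are presented so that $\mathsf{ACA}_0$ proves them to be linear orders with a least element.

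**Proposition 6.4.** *Let $T$ and $U$ be $\Pi^1_2$-sound, and let $\mathcal N$ be a set of recursive well-orders. Suppose that whenever $U\vdash\forall Z\,\phi(Z)$ with $\phi\in\Sigma^1_1$, there is $\nu\in\mathcal N$ such that*
$$T\vdash\forall Z\,\bigl(\text{“$\mathsf{HJ}^\nu(Z)$ exists”}\to\phi(Z)\bigr).$$
*Then the following hold, with $\nu$ ranging over $\mathcal N$ and $D$ over the $T$-provable dilators.*

1. *Every $\Pi^1_2$-theorem of $U$ follows in $\mathsf{ACA}_0$ from some $\mathsf{Dil}(\Psi_\nu(D))$.*
2. *Every $U$-provable dilator embeds into some $\Psi_\nu(D)$.*

*Proof.* For the first item, write $\lnot\phi(Z)$ as $\mathsf{WO}(\alpha_Z)$ by Kleene's normal form. Apply Proposition 6.1 with $\alpha=\alpha_Z$ and with $b$ the negative integers. Then $\mathsf{ACA}_0$ proves that $\Psi_\nu(D)(\alpha_Z)$ is ill-founded for every $Z$. So $\mathsf{Dil}(\Psi_\nu(D))$ implies $\forall Z\,\phi(Z)$.

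For the second, let $E$ be $U$-provable, and take $P$ and $\theta$ from Lemma 3.3. The theory $U$ proves that no $Z$ codes a tree $P'$, a witness to $\theta(P')$, a well-order $Y$ and an infinite branch of $P'(Y)$. This statement has the form $\forall Z\,\phi(Z)$.

Apply Proposition 6.1 with $\alpha=Y$ and the same $b$. We get $\nu$ and $D$ such that $\mathsf{ACA}_0$ proves: if $\theta(P')$ holds and $\Psi_\nu(D)(Y)$ is well-ordered, then $P'(Y)$ has no infinite branch. Lemma 3.1 with $F=\Psi_\nu(D)$ now gives an $\mathsf{ACA}_0$-provable $G$. By Lemma 4.2,
$$E(Y)\le P(Y)\le G\bigl(Y+\Psi_\nu(D)(Y)\bigr)\le\Psi_\nu(D+G)(Y),$$
naturally in $Y$. ∎

**Theorem 6.5.** *Let $T$ extend $\mathsf{ACA}_0$ by true $\Pi^1_2$-sentences, with provable dilators $D_0,D_1,\dots$. Let $\nu$ be a recursive well-order with $T\vdash\mathsf{WO}(\nu)$, and put $U=T+\forall Z\,\text{“$\mathsf{HJ}^\nu(Z)$ exists”}$. Then*
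$$|U|_{\Pi^1_2}\equiv\sum_{n\ge1}\Psi_{\nu\cdot n}(D_0+\dots+D_n).$$
*Moreover, $U$ has the same $\Pi^1_2$-theorems as $\mathsf{ACA}_0+\{\mathsf{Dil}(\Psi_{\nu\cdot n}(D_i)):n\ge1,\ i\in\omega\}$.*

*Proof.* By Lemma 2.2 and Proposition 4.3, $U$ proves that all the displayed semidilators are dilators. It remains to check the hypothesis of Proposition 6.4 for $\mathcal N=\{\nu\cdot n:n\ge1\}$. The argument follows the reduction of $\Pi^1_1\text{-}\mathsf{CA}_0$ to finitely many hyperjumps in [20].

Suppose that $U\vdash\forall Z\,\phi(Z)$ and that no $n$ works. By compactness, some $M\vDash T$ contains a set $Z$ such that $\lnot\phi(Z)$ holds and $\mathsf{HJ}^{\nu\cdot n}(Z)$ exists for all standard $n$. Let $N$ consist of the sets that $M$ considers recursive in some $Z\oplus\mathsf{HJ}^{\nu\cdot n}(Z)$ with $n$ standard.

By Lemma 2.2, $N$ is closed under the operation $\mathsf{HJ}^\nu$ of $M$. By Kleene's basis theorem, $N$ is a $\Sigma^1_1$-elementary submodel of $M$. Thus $N$ inherits the $\Pi^1_2$-axioms of $T$ and satisfies $U+\lnot\phi(Z)$. This is a contradiction. ∎

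Let $\mathsf{BI}$ be $\mathsf{ACA}_0$ together with transfinite induction along every well-order for all formulas.

**Corollary 6.6.** $|\Pi^1_1\text{-}\mathsf{CA}_0|_{\Pi^1_2}\equiv\sum_{n\ge1}\Psi_n(\exp_n)$ *and* $|\mathsf{BI}|_{\Pi^1_2}\equiv\sum_n\Psi_1(\exp_n)$.

*Proof.* The first equivalence follows from Theorem 3.4 and Theorem 6.5 with $T=\mathsf{ACA}_0$ and $\nu=1$.

For the second, $\mathsf{ACA}_0$ proves that if $\mathsf{HJ}^1(Z)$ exists, then $Z$ lies in a coded $\beta$-model. It also proves that such a model satisfies any given axiom of $\mathsf{BI}$ [19, §VII.2]. So Proposition 6.4 applies with $\mathcal N=\{1\}$. By Theorem 3.4, every $\mathsf{BI}$-provable dilator embeds into $\Psi_1(\exp_n)$ for all large $n$.

Conversely, $\mathsf{BI}$ proves $\mathsf{Dil}(\Psi_1(\exp_n))$ by the argument of Proposition 4.3. With one level, we can take $W$ to be the class of normal terms whose normal predecessors are well-ordered. For a well-order $Y$, $\mathsf{BI}$ proves transfinite induction along $Y+W$ for all formulas. Gentzen's argument lifts this to $\exp_n(Y+W)$, which is the only induction needed. ∎

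## 7. Sections of the proof-theoretic dilator

Following [14], we call $|T|_{\Pi^1_2}(\alpha)$ a *section* of the dilator. Jeon asked whether inclusion of $\Pi^1_2$-consequences modulo true $\Sigma^1_2$-sentences is equivalent to domination of the sections at the ordinals arising from genedendrons. We show that even equality of all sections does not suffice. The self-reference is modelled on Guaspari's partially conservative sentences [13].

**Theorem 7.1.** *Let $T\supseteq\mathsf{ATR}_0$ be r.e. and $\Pi^1_2$-sound. There is a true $\Pi^1_2$-sentence $\pi$ such that:*

1. *$T+\sigma\nvdash\pi$ for every true $\Sigma^1_2$-sentence $\sigma$;*
2. *$T+\pi$ is $\Pi^1_2$-sound, and $|T+\pi|_{\Pi^1_2}(\alpha)=|T|_{\Pi^1_2}(\alpha)$ for every ordinal $\alpha$.*

*Proof.* Write each $\Sigma^1_2$-sentence $\sigma$ as $\exists Z\,\mathsf{WO}(\gamma_{\sigma,Z})$. For a well-order $\beta$, let $w(\beta)$ be the set of $\sigma$ such that $L_\beta$ contains a real $Z$ and an embedding of $\gamma_{\sigma,Z}$ into an ordinal. By Shoenfield's theorem, $\sigma$ is true iff it lies in $w(\beta)$ for some countable $\beta$.

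The hierarchy $L_\beta$ is built by arithmetical transfinite recursion [19, §VII.4]. So $\mathsf{ATR}_0$ proves that $w(\beta)$ exists, and this set has a $\Sigma^1_1$-definition in $\beta$. It also proves $w(\beta)\subseteq w(\alpha)$ when $\beta$ is isomorphic to an initial segment of $\alpha$.

By the diagonal lemma, choose a $\Pi^1_2$-sentence $\pi$ whose negation says that there is a well-order $\beta$ with the following two properties.

- (a) Some $\sigma\in w(\beta)$ satisfies $T+\sigma\vdash\pi$.
- (b) Whenever $T+\pi\vdash\mathsf{Dil}(E)$ for a recursive $E$, then $E$ is a semidilator and $E(\beta)$ is well-ordered.

Suppose that $T+\sigma\vdash\pi$ for a true $\Sigma^1_2$-sentence $\sigma$. The theory $T+\sigma$ is $\Pi^1_2$-sound. Hence $\pi$ is true and $T+\pi$ is $\Pi^1_2$-sound. But then any $\beta$ with $\sigma\in w(\beta)$ satisfies (a) and (b), so $\pi$ is false. This contradiction proves the first item. It follows that no well-order satisfies (a), so $\pi$ is true.

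Let $\theta(\alpha)$ be the $\Sigma^1_1$-formula saying that no $\sigma\in w(\alpha)$ satisfies $T+\sigma\vdash\pi$. It holds for all countable well-orders. Suppose that $T+\pi\vdash\mathsf{Dil}(E)$. We claim that $T$ proves: if $\alpha$ is a well-order with $\theta(\alpha)$, then $E$ is a semidilator and $E(\alpha)$ is well-ordered.

Argue in $T$. The claim is clear if $\pi$ holds. Otherwise take $\beta$ with (a) and (b). By (a) and $\theta(\alpha)$, the order $\beta$ is not isomorphic to an initial segment of $\alpha$. Comparability of well-orders gives an embedding of $\alpha$ into $\beta$. By (b), $E(\beta)$ is well-ordered, and hence so is $E(\alpha)$.

The claim is a $\Pi^1_2$-sentence, so $E$ really is a dilator. Every $\Pi^1_2$-sentence is $\mathsf{ACA}_0$-provably equivalent to some $\mathsf{Dil}(E)$ [12], and therefore $T+\pi$ is $\Pi^1_2$-sound.

Proposition 6.1 with empty $\nu$ gives a $T$-provable $D$ such that $E(\alpha)\le D(\alpha)$ for all countable $\alpha$. Taking the supremum over $E$ proves equality of the countable sections. An uncountable counterexample would give a countable one by collapsing a countable elementary submodel. ∎

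The sections do not determine the collapse either. Thus Theorem 6.2 depends on the functorial structure of $|T|_{\Pi^1_2}$.

**Proposition 7.2.** *Let $b$ be a recursive well-order, and let $T$ be $\mathsf{ACA}_0$ plus the axiom “if $\mathsf{HJ}^1(\emptyset)$ exists, then $\mathsf{WO}(b)$”. Then $T$ has the same sections as $\mathsf{ACA}_0$, but $\Psi_1(|T|_{\Pi^1_2})(\emptyset)\ge b$.*

*Proof.* The inequality follows from Theorem 6.2. We compute the sections by the same theorem with $\nu=0$. As above, countable $\alpha$ suffice. If $b\le\alpha$, the new axiom follows from $\mathsf{WO}(\alpha)$ and a true $\Sigma^1_1$-sentence about a real coding $\alpha$.

If $\alpha<b$, we may take $\alpha$ recursive. Suppose that $T+\mathsf{WO}(\alpha)\vdash\mathsf{WO}(c)$ for a recursive $c$. Then $\mathsf{ACA}_0+\mathsf{WO}(\alpha)+\lnot\mathsf{WO}(c)$ proves that $\mathsf{HJ}^1(\emptyset)$ exists. So it proves that it has a coded $\beta$-model. By the second incompleteness theorem it is inconsistent, which means that $\mathsf{ACA}_0+\mathsf{WO}(\alpha)\vdash\mathsf{WO}(c)$. ∎

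## 8. Final remarks

Our results separate an impredicative ordinal analysis into two parts. The base theory enters only through its dilator, and the hyperjumps enter only through $\Psi_\nu$. Any future computation of a proof-theoretic dilator therefore gives the ordinal spectra of the theories $T_\nu$ with no further cut elimination.

The method has a clear limit. The levels of our systems are fixed before the search begins. For a recursively inaccessible ordinal, the levels would themselves be ranks produced during the search, and we have not treated that case.

**Question 8.1.** Is there an explicit notation system $\Psi_I$ such that, for every $\Pi^1_2$-sound $T$, the proof-theoretic ordinal of $T+{}$“there is a recursively inaccessible ordinal” is $\Psi_I(|T|_{\Pi^1_2})$?
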